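\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\lapH}{\Delta_{\HH^N}}
\newcommand{\pS}{p_{\mathrm S}}
\newcommand{\pSob}{p_{\mathrm{Sob}}}
\setlist[enumerate]{label=\textnormal{(\roman*)}}

\title{Complete classification of positive radial singular solutions on hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all positive radial singular solutions of
\[
\lapH u+\lambda u+u^p=0\qquad\text{in }\HH^N\setminus\{Q\}
\]
for every $N\ge2$, $p>1$ and $\lambda\le\frac{(N-1)^2}{4}$. For larger $\lambda$ there is no positive solution.

Below the Sobolev exponent, and at that exponent when $N\ge4$ and $\lambda>\frac{N(N-2)}4$, the solutions form a two-parameter family. The rapidly decaying ones have exactly those amplitudes at infinity that are smaller than the amplitude of the ground state. In the other critical cases, each Fowler profile is realized by exactly one solution. Further solutions exist if and only if $N\ge7$ and $\lambda<\frac{N(N-2)}4$; they form a one-parameter family of infinite bubble towers. Above the Sobolev exponent there is exactly one solution for every admissible $\lambda$. We also prove that every singular solution decaying faster than the slow radial rate is radial.
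\end{abstract}

\medskip
\noindent\textbf{Keywords.} Hyperbolic space; isolated singularity; classification; Fowler solution; bubble tower; moving planes.

\smallskip
\noindent\textbf{2020 Mathematics Subject Classification.} 35J61, 35A21, 35B06, 35B40, 58J05.

\section{Introduction}

Fix a point $Q$ of the hyperbolic space $\HH^N$, $N\ge2$, and let $r$ be the distance to $Q$. This paper concerns the positive solutions of
\begin{equation}\label{pde}
\lapH u+\lambda u+u^p=0\qquad\text{in }\HH^N\setminus\{Q\},\qquad p>1,
\end{equation}
that are unbounded near $Q$. The radial ones satisfy
\begin{equation}\label{ode}
u''+(N-1)\coth r\,u'+\lambda u+u^p=0,\qquad r>0.
\end{equation}
The global problem is to decide which solutions of \eqref{ode} stay positive, and which behavior at the pole is joined to which behavior at infinity. We solve it for singular solutions and all values of the parameters.

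Put $\lambda_0=\frac{N-1}2$. If $\bar u$ is the spherical mean of a positive solution of \eqref{pde}, then $h=(\sinh r)^{\lambda_0}\bar u$ satisfies $h''+(\lambda-\lambda_0^2+o(1))h\le0$ at infinity. Sturm's theorem therefore forces $\lambda\le\lambda_0^2$, \emph{which we assume throughout}. Define
\[
\mu=\lambda_0-\sqrt{\lambda_0^2-\lambda},\quad
\nu=\lambda_0+\sqrt{\lambda_0^2-\lambda},\quad
\psi(r)=\begin{cases}
1,&\lambda<0,\\
r^{-1/(p-1)},&\lambda=0,\\
e^{-\mu r},&0<\lambda<\lambda_0^2,\\
re^{-\lambda_0r},&\lambda=\lambda_0^2.
\end{cases}
\]
A solution of \eqref{ode} is \emph{fast} if $e^{\nu r}u$ has a finite positive limit at infinity, and \emph{slow} if $u/\psi$ has one. It is \emph{regular} if it extends to a $C^2$ function across $Q$, and \emph{singular} if $u\to+\infty$ as $r\to0^+$. Every positive solution is either fast or slow, and either regular or singular (Lemmas~\ref{infty} and~\ref{pole}).

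\medskip

Let $\pS=\frac N{N-2}$ and $\pSob=\frac{N+2}{N-2}$, both read as $\infty$ when $N=2$. In Euclidean space, isolated singularities were described by Lions \cite{L} for $p<\pS$, by Aviles \cite{A} for $p=\pS$, and by Gidas and Spruck \cite{GS} for $\pS<p<\pSob$. For $p=\pSob$, Caffarelli, Gidas and Spruck \cite{CGS} showed that they are asymptotic to Fowler solutions; see also \cite{KMPS}.

On $\HH^N$, Mancini and Sandeep \cite{MS} studied existence and uniqueness of finite-energy solutions. Bandle and Kabeya \cite{BK} gave existence and nonexistence criteria for regular and singular radial solutions, and regular solutions with $\lambda=0$ were classified in \cite{BGGV}. Supercritical singular solutions were studied in \cite{WCCK} for large $N$ and $p$, and near the pole in \cite{H}.

The closest work is that of Huang, Jiang and Zhao \cite{HJZ}, for $N\ge3$. For $\pS\le p<\pSob$, they construct fast singular solutions of sufficiently small amplitude at infinity. For $p=\pSob$, they classify the radial singular solutions at the single value $\lambda=\frac{N(N-2)}4$. For $p>\pSob$, they prove existence, uniqueness and slow decay when $\lambda\le\frac{N(N-2)}4$. We remove the restrictions on $N$, $p$, $\lambda$ and the amplitude, and we list all the solutions in each case.

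\medskip

We abbreviate $s=\sinh r$ and $c=\cosh r$, and set $m=\frac2{p-1}$. For $p\ge\pS$ we also set
\[
L=\bigl(m(N-2-m)\bigr)^{1/(p-1)},\qquad n=N-2m,\qquad
\kappa=\lambda-m(N-1-m)=(\mu-m)(\nu-m).
\]
With $t=\ln\tanh\frac r2$ and a dot for $\frac d{dt}=s\frac d{dr}$, the function $W=s^mu$ satisfies
\begin{equation}\label{W}
\ddot W+(n-2)c\,\dot W-L^{p-1}W+W^p+\kappa s^2W=0,\qquad t<0.
\end{equation}
For $p=\pSob$ we have $m=\frac{N-2}2$, $n=2$ and $\kappa=\lambda-\frac{N(N-2)}4$. The limit equation as $t\to-\infty$ is then
\begin{equation}\label{fowler}
\ddot v-m^2v+v^p=0.
\end{equation}
Its nonnegative solutions on $\RR$ are zero, the translates of the bubble
\[
B(t)=\bigl(m(m+1)\bigr)^{m/2}(\cosh t)^{-m},
\]
and the positive periodic solutions. We call the latter \emph{Fowler solutions}. They include $v\equiv L$, and distinct translates count as distinct solutions.

The first theorem covers the parameters for which \cite{MS} provides a ground state.

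\begin{thm}\label{thm1}
Assume that $N\ge2$ and $1<p<\pSob$, or that $N\ge4$, $p=\pSob$ and $\lambda>\frac{N(N-2)}4$. Then \eqref{ode} has exactly one positive solution $U$ that is regular and fast. For every $(\theta,\rho)\in(0,1)\times[0,\infty]$ it has exactly one positive solution $u_{\theta,\rho}$ such that $u_{\theta,\rho}/U$ is strictly decreasing on $(0,\rho)$, is strictly increasing on $(\rho,\infty)$, and has infimum $\theta$. There are no other positive solutions. Moreover:
\begin{enumerate}
\item $u_{\theta,\rho}$ is singular if and only if $\rho>0$, and fast if and only if $\rho=\infty$. In particular, a positive singular solution with $u\sim u_\infty e^{-\nu r}$ at infinity exists if and only if
\[
0<u_\infty<\lim_{r\to\infty}e^{\nu r}U(r),
\]
and it is then unique.
\item If $p<\pSob$, every singular solution satisfies, as $r\to0^+$,
\begin{equation}\label{profiles}
u(r)\sim\begin{cases}
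K\ln\frac1r,&N=2,\\
Kr^{2-N},&N\ge3,\ p<\pS,\\
\bigl(\frac{N-2}{\sqrt2}\bigr)^{N-2}r^{2-N}\bigl(\ln\frac1r\bigr)^{-\frac{N-2}2},&p=\pS,\\
Lr^{-m},&p>\pS,
\end{cases}
\end{equation}
where $K>0$ depends on $u$. If $p=\pSob$, every singular solution satisfies $W=v+O(e^{2t})$ as $t\to-\infty$ for some Fowler solution $v$.
\end{enumerate}
\end{thm}

For $N\ge3$ the uniqueness of $U$ is due to \cite{MS}. For $N=2$ it was proved there when $\lambda\le\frac{2(p+1)}{(p+3)^2}$. The remaining range, still recorded as unknown in \cite{GG}, is included above.

In the other critical cases a second kind of singularity can occur.

\begin{thm}\label{thm2}
Let $N\ge3$ and $p=\pSob$, and assume that $N=3$ or $\lambda\le\frac{N(N-2)}4$.
\begin{enumerate}
\item For every Fowler solution $v$, there is exactly one positive solution of \eqref{ode} with $W-v\to0$ as $t\to-\infty$. It satisfies $W=v+O(e^{2t})$.
\item Suppose that $N\ge7$ and $\lambda<\frac{N(N-2)}4$, and set
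\[
\gamma=\frac{N-2}{N-6},\qquad
\sigma=-\frac12\ln\frac{|\kappa|\,\Gamma(m+1)\Gamma(m-1)}{m^2\,\Gamma(2m)}.
\]
For every $\xi\in[1,\gamma)$, there is exactly one positive solution of \eqref{ode} with
\begin{equation}\label{tower}
W(t)\sim\sum_{j=0}^\infty B\bigl(t-\sigma+\xi\gamma^j\bigr)\qquad\text{as }t\to-\infty.
\end{equation}
\item The solutions in \textnormal{(i)} and \textnormal{(ii)} are all the positive singular solutions of \eqref{ode}, and each of them is slow.
\end{enumerate}
\end{thm}

Above the Sobolev exponent, the condition $\lambda\le\frac{N(N-2)}4$ of \cite[Theorem~1.4]{HJZ} can be dropped.

\begin{thm}\label{thm3}
Let $N\ge3$ and $p>\pSob$. For every $\lambda\le\frac{(N-1)^2}4$, equation \eqref{ode} has exactly one positive singular solution $u$. It is slow, and
\begin{equation}\label{expansion}
s^mu=L-\frac{\kappa L}{4N-4-6m}\,s^2+O(s^4)\qquad\text{as }r\to0^+.
\end{equation}
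For all $r>0$ we have $s^mu>L$ if $\kappa<0$, $s^mu=L$ if $\kappa=0$, and
\[
Le^{-(\mu-m)r}<s^mu<L\qquad\text{if }\kappa>0.
\]
\end{thm}

These three theorems exhaust all $(N,p,\lambda)$. Our last result assumes no symmetry.

\begin{thm}\label{thm4}
Let $N\ge2$ and $p>1$. Let $u\in C^2(\HH^N\setminus\{Q\})$ be a positive solution of \eqref{pde} that is unbounded near $Q$ and satisfies $u=o(\psi(r))$ uniformly as $r\to\infty$. Then $u$ is radial about $Q$. Consequently, such solutions exist exactly under the hypotheses of Theorem~\ref{thm1}, and they are the functions $u_{\theta,\infty}$, $0<\theta<1$.
\end{thm}

One cannot replace $o(\psi)$ by $O(\psi)$. Indeed, take $(p,\lambda)=(\pSob,\frac{N(N-2)}4)$ and the ball model with $Q=0$. For $|y|>1$, a Kelvin transform of $L|x|^{-m}$ gives the nonradial singular solution $L\bigl(\frac{|y|(1-|x|^2)}{2|x||x-y|}\bigr)^m$, which is comparable to $\psi$ at infinity. We do not classify such nonradial solutions.

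\medskip

Theorem~\ref{thm1} rests on the fact that a positive solution other than $U$ is tangent to a multiple of $U$ at exactly one point of $[0,\infty]$. To show this, we combine the energy of Kwong and Li \cite{KL}, used on $\HH^N$ in \cite{MS}, with the quotient functional from the uniqueness proof of Shioji and Watanabe \cite{SW}. For Theorem~\ref{thm3}, we replace the Pohozaev argument of \cite{HJZ} by a comparison with $Ls^{-m}$. For Theorem~\ref{thm2}, we derive a recurrence for the maxima of $W$, and then linearize it to obtain uniqueness. The balance that produces towers is known in related problems: see Chen and Lin \cite{CLin} for prescribed scalar curvature, and \cite{BCP} for finite radial towers in the Lin--Ni--Takagi problem. Theorem~\ref{thm4} is proved by moving planes, as in \cite{CGS,MS}, with an auxiliary function in the manner of Chen and Li \cite{CLi}.

Sections~\ref{S2}, \ref{S3}, \ref{S4} and~\ref{S5} prove Theorems~\ref{thm1}, \ref{thm3}, \ref{thm2} and~\ref{thm4}, in that order. The appendix contains the local analysis at the pole and at infinity, and does not depend on those sections.

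\medskip

\textit{Notation.} The letter $C$ stands for positive constants. For solutions not yet known to be positive, $u^p$ means $|u|^{p-1}u$. The energy $\mathcal E=\frac12u'^2+\frac\lambda2u^2+\frac{|u|^{p+1}}{p+1}$ is coercive and satisfies $\mathcal E'=-(N-1)\coth r\,u'^2$. By Gronwall's lemma, every local solution of \eqref{ode} therefore extends to $(0,\infty)$. For \eqref{W} we put
\begin{equation}\label{H}
F(W)=\frac{|W|^{p+1}}{p+1}-\frac{L^{p-1}}2W^2,\quad H=\frac12\dot W^2+F(W),\quad\text{so that}\quad
\dot H=-(n-2)c\,\dot W^2-\kappa s^2W\dot W.
\end{equation}
Note that $\dot s=sc$, and that $s^2=4e^{2t}+O(e^{4t})$ and $c=1+O(e^{2t})$ as $t\to-\infty$.

\section{Proof of Theorem \ref{thm1}}\label{S2}

In this section the hypotheses of Theorem~\ref{thm1} hold, and $U$ is a positive regular fast solution, given by Lemma~\ref{ground}. Set
\[
a=\frac{2(N-1)}{p+3},\qquad b=a(p-1),\qquad A=(a-\mu)(a-\nu),\qquad A_0=a(N-2-a).
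\]
Then $a<\lambda_0\le\nu$ and $b+2a=2(N-1-a)$. If $p<\pSob$, then $b<2$. If $p=\pSob$, then $b=2$ and $A=\kappa>0$.

For a solution $u$ of \eqref{ode}, the function $V=s^au$ satisfies
\[
s^bV''+\tfrac12(s^b)'V'+gV+V^p=0,\qquad g=As^b-A_0s^{b-2}.
\]
Hence the energy $E[u]=\frac12s^bV'^2+\frac12gV^2+\frac{|V|^{p+1}}{p+1}$ obeys
\begin{equation}\label{KL}
E[u]'=\tfrac12g'V^2,\qquad g'=cs^{b-3}\bigl(bAs^2+(2-b)A_0\bigr).
\end{equation}

\begin{lem}\label{Epos}
We have $E[U]>0$ on $(0,\infty)$.
\end{lem}

\begin{proof}
If $A<0$, then $\mu<a$, and so $E[U]=O(e^{2(\mu-a)r})\to0$ at infinity.

Let $N\ge3$. Then $a<\lambda_0\le N-2$. Thus $A_0>0$, and $E[U]=O(r^{2(N-2-a)})\to0$ at the origin. If $A\ge0$, then $g'>0$ and $E[U]$ increases from $0$. If $A<0$, then $g'$ is first positive and then negative, so $E[U]$ increases from $0$ and then decreases to $0$.

Let $N=2$, so that $A_0<0$. If $A\ge0$, then $g>0$, and $E[U]>0$ by its definition. If $A<0$, then $g'<0$ and $E[U]$ decreases to $0$.
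\end{proof}

For a solution $u$, put $w=u/U$ and $\Pi=s^{N-1}U^2w'$. Then
\begin{equation}\label{flux}
\Pi'=s^{N-1}U^{p+1}(w-w^p).
\end{equation}
We call $\rho\in(0,\infty)$ a \emph{contact point} of $u$ if $w'(\rho)=0$. We call $0$ a contact point if $u$ is regular, and $\infty$ a contact point if $u$ is fast.

At a contact point, $w$ has a finite limit $w(\rho)$ and $\Pi$ tends to $0$. For $\rho=\infty$ the latter holds because $\Pi=s^{N-1}uU(u'/u-U'/U)$, where $s^{N-1}uU$ is bounded and both logarithmic derivatives tend to $-\nu$. Therefore
\begin{equation}\label{volterra}
w(r)=w(\rho)+\int_\rho^r\frac1{s^{N-1}U^2}\Bigl(\int_\rho^xs^{N-1}U^{p+1}(w-w^p)\Bigr)dx.
\end{equation}
It follows that $w'=O(r)$ at the origin if $\rho=0$, and that $w'=O(U^{p-1})$ at infinity if $\rho=\infty$. The same estimates make the right side of \eqref{volterra} a contraction near $\rho$. Thus, for all $\theta>0$ and $\rho\in[0,\infty]$, exactly one solution $u_{\theta,\rho}$ of \eqref{ode} has the contact point $\rho$ with $w(\rho)=\theta$.

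\begin{lem}\label{contact}
A solution $u\not\equiv U$ cannot be positive throughout an interval whose two endpoints are contact points.
\end{lem}

\begin{proof}
With $V=s^aU$, define
\[
X=w^2E[U]-E[u]=-s^b\Bigl(ww'VV'+\frac12w'^2V^2\Bigr)+\frac{w^2-w^{p+1}}{p+1}V^{p+1}.
\]
By \eqref{KL}, $X'=2ww'E[U]$. At a contact point in $(0,\infty)$, $X$ has the sign of $w^2-w^{p+1}$. If $0$ is a contact point, then $X=O(r^{b+2a})\to0$ there. If $\infty$ is one, then $s^bw'=O(V^{p-1})$, and so $X=O(V^{p+1})\to0$ there, because $a<\nu$.

Suppose that $u>0$ between two contact points. By \eqref{flux}, $w$ is not constant there. Passing to a component of $\{w'\ne0\}$, we may assume that $w'\neq0$ between the two points. Since $\Pi$ vanishes at both ends, \eqref{flux} shows that $w-1$ changes sign. Label the endpoints $\rho_\pm$ so that $w(\rho_-)<1<w(\rho_+)$. Then $X(\rho_-)\ge0\ge X(\rho_+)$. However, $X'$ has the sign of $w'$ by Lemma~\ref{Epos}, so $X(\rho_-)<X(\rho_+)$. This is a contradiction.
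\end{proof}

\textbf{Proof of Theorem~\ref{thm1}.}
A second positive regular fast solution would have the contact points $0$ and $\infty$. Hence $U$ is unique.

Let $\theta\ne1$ and $u=u_{\theta,\rho}$. By \eqref{volterra}, $w'$ has the sign of $(1-\theta)(r-\rho)$ near $\rho$. By Lemma~\ref{contact}, this persists as $r$ moves away from $\rho$, for as long as $u>0$. If $\theta<1$, then $w\ge\theta$ on that range. So $u$ is positive on $(0,\infty)$, and $w$ has the stated monotonicity. Its only contact point is $\rho$, so $u$ is regular exactly when $\rho=0$ and fast exactly when $\rho=\infty$.

Conversely, let $u\not\equiv U$ be a positive solution. If $u$ is singular and slow, then $w\to\infty$ at both ends, and $w$ has a minimum. In all cases, then, $u$ has a contact point $\rho$, and $u=u_{\theta,\rho}$ for some $\theta\ne1$. If $\theta>1$, the preceding paragraph gives $w\le\theta$. Then $u$ is both regular and fast, which is impossible. Hence $\theta<1$. This proves the classification and (i). Part (ii) follows from Lemmas~\ref{pole} and~\ref{local}, since $\kappa>0$ when $p=\pSob$.\qed

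\section{Proof of Theorem \ref{thm3}}\label{S3}

In this section $p>\pSob$. Thus $n>2$ and $m<\lambda_0\le\nu$, and $\kappa$ has the sign of $\mu-m$. By Lemmas~\ref{pole} and~\ref{local}, equation \eqref{ode} has exactly one singular solution $u$, and it satisfies \eqref{expansion}. We have to show that $u$ stays positive and is slow.

\begin{lem}\label{noreturn}
Let $\kappa\ne0$. Then $\kappa(W-L)<0$ on every interval $0<r<R$ on which $u>0$.
\end{lem}

\begin{proof}
The inequality holds for small $r$ by \eqref{expansion}. Put $J=H-F(L)+\frac\kappa2s^2(W^2-L^2)$. Then $J\to0$ as $t\to-\infty$, and \eqref{H} gives
\[
\dot J=-(n-2)c\,\dot W^2+\kappa s^2c\,(W^2-L^2).
\]
At a first point where $W=L$ we would therefore have $J<0$. But $J=\frac12\dot W^2$ at such a point.
\end{proof}

\textbf{Proof of Theorem~\ref{thm3}.}
If $\kappa=0$, then $W\equiv L$ by uniqueness. If $\kappa<0$, Lemma~\ref{noreturn} shows that $u$ has no first zero and that $W>L$ everywhere. In both cases $u$ is not fast, because $m<\nu$.

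Let $\kappa>0$, and let $(0,R)$ be the maximal interval on which $u>0$. In the variable $r$, equation \eqref{W} reads
\[
W''+(n-1)\coth r\,W'+\kappa W=s^{-2}(L^{p-1}-W^{p-1})W.
\]
The number $\delta=\mu-m>0$ satisfies $\delta^2-(n-1)\delta+\kappa=0$. Hence $z=e^{\delta r}W$ solves
\[
\bigl(s^{n-1}e^{-2\delta r}z'\bigr)'=s^{n-1}e^{-2\delta r}\Bigl[(n-1)\delta(\coth r-1)+\frac{L^{p-1}-W^{p-1}}{s^2}\Bigr]z.
\]
By Lemma~\ref{noreturn}, the right side is positive on $(0,R)$. Since $z'$ is bounded near $0$, the function $s^{n-1}e^{-2\delta r}z'$ increases from $0$. Thus $z>L$ on $(0,R)$, which gives $R=\infty$ and the stated bounds.

In particular $u\ge C^{-1}ze^{-\mu r}$, so $u$ is not fast if $\mu<\nu$. If $\mu=\nu$, then $2\delta=n-1$. Hence $z'\ge C^{-1}$ for $r\ge1$, so $z\to\infty$, and again $u$ is not fast. By Lemma~\ref{infty}, $u$ is slow in every case.\qed

\section{Proof of Theorem \ref{thm2}}\label{S4}

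In this section the hypotheses of Theorem~\ref{thm2} hold. Equation \eqref{W} and its energy $E=H+\frac\kappa2s^2W^2$ satisfy
\begin{equation}\label{crit}
\ddot W=(m^2-\kappa s^2-W^{p-1})W,\qquad \dot E=\kappa s^2c\,W^2.
\end{equation}
By Lemma~\ref{pole}, a singular solution has $E\to H_0\le0$ as $t\to-\infty$, and $H_0=0$ is possible only if $\kappa<0$. We first reduce the classification to a problem at the pole.

\begin{lem}\label{global}
Every singular solution of \eqref{ode} is positive on $(0,\infty)$ and slow.
\end{lem}

\begin{proof}
\textit{Case 1.} $\kappa\le0$. Either $H_0<0$ or $\kappa<0$, so \eqref{crit} gives $E<0$ for all $t<0$. Hence $W$ never vanishes, and $\dot W^2\le(m^2+|\kappa|s^2)W^2$. This implies $\limsup_{r\to\infty}|W'/W|\le\sqrt{|\kappa|}$. A fast solution would have $-W'/W\to\nu-m=\frac12+\sqrt{\frac14+|\kappa|}$. So $u$ is slow.

\textit{Case 2.} $N=3$ and $\frac34<\lambda\le1$. Here $H_0<0$. Put $\omega=\sqrt{1-\lambda}\in[0,\frac12)$ and $h=su=s^{1/2}W$, so that $h''=\omega^2h-s^{-4}h^5$. Let $g=\frac{\sinh2\omega r}{2\omega}$, with $g=r$ if $\omega=0$, and define
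\[
P=\frac g2\bigl(h'^2+\omega^2h^2\bigr)-\frac{g'}2hh'+\frac{gh^6}{6s^4}.
\]
Since $g'/g<\coth r$, we have $P'=\frac23s^{-5}(g's-gc)h^6\le0$. Also $P=H+o(1)$ as $r\to0^+$, because $W$ and $\dot W$ are bounded. Thus $P\le H_0$, and so $g'hh'\ge2|H_0|$ for all $r>0$. In particular $h$ never vanishes. If $u$ were fast, then $g'h^2$ would be bounded and $h'/h\to-\omega\le0$ at infinity, contradicting the last inequality.
\end{proof}

The next lemma describes solutions of a linear equation between two distant bubbles. It will be applied both to $W$ and to the difference of two solutions.

\begin{lem}\label{neck}
Let $b_j-a_j\to\infty$, and let $\ddot\zeta_j=(m^2-f_j)\zeta_j$ on $[a_j,b_j]$, where
\begin{equation}\label{small}
\lim_{R\to\infty}\limsup_{j\to\infty}\int_{a_j+R}^{b_j-R}|f_j|\,dt=0.
\end{equation}
Suppose that $\zeta_j(a_j+\cdot)\to\zeta_-$ and $\zeta_j(b_j+\cdot)\to\zeta_+$ in $C^1_{\rm loc}$, where $\zeta_\pm$ are multiples of $B$ or of $\dot B$. Then $\zeta_j(t)-\zeta_-(t-a_j)-\zeta_+(t-b_j)$ and its derivative are $o\bigl(B(t-a_j)+B(t-b_j)\bigr)$, uniformly on $[a_j,b_j]$.
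\end{lem}

\begin{proof}
Given a small $\varepsilon>0$, take $R$ and then $j$ so large that the integral in \eqref{small} is below $\varepsilon$. On $I=[a_j+R,b_j-R]$, the equation
\[
z(t)=1-\frac1{2m}\int_{a_j+R}^t\bigl(1-e^{-2m(t-\tau)}\bigr)f_j(\tau)z(\tau)\,d\tau
\]
has a solution with $z=1+O(\varepsilon)$ and $\dot z=O(\varepsilon)$. Then $y_+=e^{m(t-b_j)}z$ solves the differential equation. By reflection, there is a solution $y_-=e^{-m(t-a_j)}\tilde z$ with the same bounds on $\tilde z$.

Write $\zeta_j=\alpha_-y_-+\alpha_+y_+$ and evaluate at the two ends of $I$. For $R$ and then $j$ large, this gives
\[
\alpha_\pm=\lim_{x\to\mp\infty}e^{m|x|}\zeta_\pm(x)+O(\varepsilon).
\]
So the error and its derivative are $O(\varepsilon)\bigl(B(t-a_j)+B(t-b_j)\bigr)$ on $I$. On the two remaining intervals of length $R$, the claim follows from the assumed convergence.
\end{proof}

In the next three lemmas we assume $\kappa<0$. Let $\mathcal Z$ be the set of solutions $W$ that are positive near $-\infty$ and have $E\to0$ there. It consists of the regular solutions with $u(0)>0$ and the singular solutions with $H_0=0$. For $W\in\mathcal Z$,
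\begin{equation}\label{Eint}
-E(t)=|\kappa|\int_{-\infty}^ts^2c\,W^2\,d\tau>0.
\end{equation}
Together with the definition of $E$, this gives, uniformly in $W\in\mathcal Z$,
\begin{equation}\label{bounds}
0<W\le C,\qquad|\dot W|\le CW,\qquad|E|\le C\min\{W^2,e^{2t}\}\qquad\text{for }t\le-1.
\end{equation}
Hence, if $W_j\in\mathcal Z$ and $t_j\to-\infty$, a subsequence of $W_j(t_j+\cdot)$ converges in $C^2_{\rm loc}$ to $0$ or to a translate of $B$.

We call a local maximum point of $W$ a \emph{peak}. By \eqref{crit}, $W\ge L$ at a peak. So if the $t_j$ are peaks, the limit is $B$ itself. In particular, peaks near $-\infty$ are isolated, and the gaps between them tend to infinity.

\begin{lem}\label{peaks}
Let $a_j\to-\infty$ be peaks of $W_j\in\mathcal Z$.
\begin{enumerate}
\item If $N\ge7$, then $W_j$ has a next peak $b_j>a_j$ for large $j$, and $b_j\to-\infty$.
\item If $W_j$ has a next peak $b_j>a_j$ and $b_j\to-\infty$, then $N\ge7$ and
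\begin{gather}
W_j(t)=(1+o(1))\bigl(B(t-a_j)+B(t-b_j)\bigr)\quad\text{uniformly on }[a_j,b_j],\label{two}\\
\sigma-a_j=\gamma(\sigma-b_j)+o(1).\label{rec}
\end{gather}
\end{enumerate}
\end{lem}

\begin{proof}
(i) Here $m>2$. Fix $m'\in(2,m)$ and define $\delta\in(0,L)$ by $\delta^{p-1}=m^2-m'^2$. By \eqref{Eint}, $|E|\ge C^{-1}e^{2a_j}$ on $[a_j,-1]$. Hence $W_j\ge C^{-1}e^{a_j}$ there, by \eqref{bounds}.

On a subinterval of length $2l$ where $W_j\le\delta$, we have $\ddot W_j\ge m'^2W_j$. The value at its midpoint is then at most $\delta/\cosh(m'l)$, so $2l\le\frac2{m'}|a_j|+C$. Now $W_j$ falls below $\delta$ within a bounded distance after $a_j$. It therefore returns to $\delta$, with $\dot W_j\ge0$, at a time $t_j\le(1-\frac2{m'})a_j+C$. Since $t_j\to-\infty$, the functions $W_j(t_j+\cdot)$ converge to a translate of $B$ that is increasing at $0$. So there is a peak within a bounded distance after $t_j$.

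(ii) There is no peak in $(a_j,b_j)$, so $W_j\le B(R)+o(1)$ on $[a_j+R,b_j-R]$. For a fixed large $R$ we get $\ddot W_j\ge\frac{m^2}4W_j$ there. The maximum principle then gives
\[
W_j\le C\bigl(e^{-m(t-a_j)/2}+e^{-m(b_j-t)/2}\bigr)\qquad\text{on }[a_j,b_j].
\]
Thus $f_j=\kappa s^2+W_j^{p-1}$ satisfies \eqref{small}, and Lemma~\ref{neck} yields \eqref{two}.

Put $\ell_j=\frac12(b_j-a_j)$ and $\beta=2^mB(0)$. At the midpoint $a_j+\ell_j$, Lemma~\ref{neck} also gives
\begin{equation}\label{mid}
W_j=(2\beta+o(1))e^{-m\ell_j},\qquad\dot W_j=o(W_j),\qquad-E=\bigl(\tfrac{m^2}2+o(1)\bigr)W_j^2.
\end{equation}
Comparing with \eqref{Eint}, we obtain
\begin{equation}\label{balance}
(2m^2\beta^2+o(1))e^{-2m\ell_j}=4|\kappa|e^{2a_j}\int_{-\infty}^{\ell_j}e^{2x}W_j(a_j+x)^2\,dx.
\end{equation}
By \eqref{bounds} and \eqref{two},
\begin{equation}\label{dom}
W_j(a_j+x)\le C\min\{1,e^{-mx}\}\qquad\text{for }x\le\ell_j.
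\end{equation}
If $m\le2$, the integral in \eqref{balance} is at most $Ce^{(4-2m)\ell_j}$. This gives $1\le Ce^{2b_j}$, which is false for large $j$. Hence $m>2$, that is, $N\ge7$. By dominated convergence, the integral tends to
\[
\int_\RR e^{2x}B^2\,dx=\frac{\beta^2}2\,\frac{\Gamma(m+1)\Gamma(m-1)}{\Gamma(2m)}.
\]
Taking logarithms in \eqref{balance}, we find $m(b_j-a_j)=2(\sigma-a_j)+o(1)$. Since $\gamma=\frac m{m-2}$, this is \eqref{rec}.
\end{proof}

\begin{lem}\label{towers}
If $W\in\mathcal Z$ is singular, then $N\ge7$ and \eqref{tower} holds for exactly one $\xi\in[1,\gamma)$. If $N\ge7$, every $\xi\in[1,\gamma)$ occurs.
\end{lem}

\begin{proof}
By Lemma~\ref{pole}, $W$ has consecutive peaks $t_0>t_1>\cdots\to-\infty$. Lemma~\ref{peaks} gives $N\ge7$. It also shows that $x_j=\sigma-t_j$ satisfies $x_{j+1}=\gamma x_j+\eta_j$ with $\eta_j\to0$. Hence $\gamma^{-j}x_j$ has a limit $\xi$, and
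\[
x_j-\xi\gamma^j=-\sum_{i\ge j}\gamma^{j-i-1}\eta_i\to0.
\]
Since $x_j\to\infty$, we have $\xi>0$. Exactly one shift of the index brings $\xi$ into $[1,\gamma)$. On $[t_{j+1},t_j]$, the sum in \eqref{tower} is equivalent to its two nearest terms, because the gaps tend to infinity. So \eqref{two} implies \eqref{tower}. Conversely, \eqref{tower} locates the peaks up to $o(1)$, and so it determines $\xi$.

Now let $N\ge7$ and $\xi\in[1,\gamma)$, and put $\sigma_j=\sigma-\xi\gamma^j$. By Lemma~\ref{peaks}, there is $T$ such that every peak $a\le T$ of every $W\in\mathcal Z$ is followed by a peak $b$ with
\begin{equation}\label{step}
\bigl|(\sigma-b)-\gamma^{-1}(\sigma-a)\bigr|\le1-\gamma^{-1}.
\end{equation}
Let $u_k$ be the regular solution with $u_k(0)=B(0)e^{-m\sigma_k}$, and let $\varepsilon_k=2e^{\sigma_k}$. The functions $\varepsilon_k^mu_k(\varepsilon_kx)$ converge locally uniformly to the regular Euclidean solution $B(0)\bigl(\frac2{1+x^2}\bigr)^m$. This means that $W_k(\sigma_k+\cdot)\to B$. So, for large $k$, $W_k$ has a peak within distance $1$ of $\sigma_k$.

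By \eqref{step} and downward induction, $W_k$ has a peak within distance $1$ of $\sigma_j$ for all $j_0\le j\le k$, where $j_0$ does not depend on $k$. By \eqref{bounds}, a subsequence of $W_k$ converges to a nonnegative solution $W$ with $|E|\le Ce^{2t}$ and $\max_{|t-\sigma_j|\le1}W\ge L$ for all $j\ge j_0$. Thus $W\in\mathcal Z$ is singular, and its parameter in \eqref{tower} can only be $\xi$.
\end{proof}

\begin{lem}\label{unique}
If $W,\widetilde W\in\mathcal Z$ satisfy \eqref{tower} with the same $\xi$, then $W\equiv\widetilde W$.
\end{lem}

\begin{proof}
Suppose that $\zeta=\widetilde W-W\not\equiv0$. Let $t_0>t_1>\cdots$ be consecutive peaks of $W$, and put
\[
M_j=\sup_{t\le t_j}\frac{|\zeta|}W,\qquad d_j=\frac{\dot\zeta(t_j)}{\ddot B(0)}.
\]
The numbers $M_j$ are positive and nonincreasing, and they tend to $0$. We have $\ddot\zeta=(m^2-f)\zeta$ with $f=\kappa s^2+(p+o(1))W^{p-1}$. Hence $|\zeta|+|\dot\zeta|\le CM_j$ for $t\le t_j$.

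Along subsequences, $\zeta(t_j+\cdot)/M_j$ and $\zeta(t_{j+1}+\cdot)/M_j$ converge to solutions of $\ddot y=(m^2-pB^{p-1})y$ that are bounded on $(-\infty,0]$. Such solutions are multiples of $\dot B$. Lemma~\ref{neck} therefore gives, on $[t_{j+1},t_j]$,
\begin{equation}\label{diff}
\zeta(t)=d_{j+1}\dot B(t-t_{j+1})+d_j\dot B(t-t_j)+o(M_jW),\qquad\dot\zeta=O(M_jW).
\end{equation}

Let $\widetilde E$ be the energy of $\widetilde W$. We compute $(\widetilde E-E)/E$ at the midpoint of $[t_{j+1},t_j]$ in two ways. First, by \eqref{mid} and \eqref{diff}, $\widetilde E-E=-m^2W\zeta+o(M_jW^2)$ there. Hence
\[
\frac{\widetilde E-E}E=\frac{2\zeta}W+o(M_j)=m(d_j-d_{j+1})+o(M_j).
\]
Second, we use \eqref{Eint} for both solutions. By \eqref{dom} and $|\zeta|\le M_jW$, dominated convergence applies and gives
\[
\frac{\widetilde E-E}E=d_{j+1}\frac{\int_\RR2e^{2x}B\dot B\,dx}{\int_\RR e^{2x}B^2\,dx}+o(M_j)=-2d_{j+1}+o(M_j).
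\]
Consequently $d_j=\gamma^{-1}d_{j+1}+o(M_j)$. The finite numbers $D_j=\sup_{i\ge j}|d_i|$ then satisfy $D_j\le\gamma^{-1}D_j+o(M_j)$, so $D_j=o(M_j)$. Applying \eqref{diff} on all intervals $[t_{i+1},t_i]$ with $i\ge j$, we obtain $M_j\le CD_j+o(M_j)=o(M_j)$. This is a contradiction.
\end{proof}

\textbf{Proof of Theorem~\ref{thm2}.}
Given a Fowler solution $v$, Lemma~\ref{local} provides a solution with $W=v+O(e^{2t})$. It is positive by Lemma~\ref{global}. Any solution with $W-v\to0$ has $\liminf W>0$. By Lemma~\ref{pole}, it is then $O(e^t)$-close in $C^1$ to a Fowler solution $\tilde v$. Periodic functions whose difference tends to zero coincide, so $\tilde v=v$, and Lemma~\ref{local} gives uniqueness. This proves (i).

By Lemma~\ref{pole}, every other singular solution has $\kappa<0$ and belongs to $\mathcal Z$. This applies in particular to any solution satisfying \eqref{tower}. Parts (ii) and (iii) now follow from Lemmas~\ref{global}, \ref{towers} and~\ref{unique}.\qed

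\section{Proof of Theorem \ref{thm4}}\label{S5}

Let $u$ be as in Theorem~\ref{thm4}, and put $\mathcal L=\lapH+\lambda+pu^{p-1}$.

\begin{lem}\label{barrier}
There are $R>0$ and a positive function $\Phi\in C^\infty(\HH^N)$ such that $u/\Phi\to0$ at infinity and $\mathcal L\Phi<0$ for $r>R$.
\end{lem}

\begin{proof}
It suffices to define $\Phi$ for large $r$. If $\lambda<0$, take $\Phi=1$. If $\lambda=0$, take $\Phi=\psi$. Then $\lapH\Phi=-\bigl(\frac{N-1}{p-1}+o(1)\bigr)\Phi/r$, while $u^{p-1}=o(1/r)$.

If $\lambda>0$, fix $0<\varepsilon<\min\{2,(p-1)\mu\}$, with $\varepsilon<\nu-\mu$ when $\mu<\nu$. Take $\Phi=\psi+e^{-(\mu+\varepsilon)r}$ if $\mu<\nu$, and $\Phi=\psi-e^{-(\mu+\varepsilon)r}$ if $\mu=\nu$. Then $\Phi''+(N-1)\Phi'+\lambda\Phi$ is a negative multiple of $e^{-(\mu+\varepsilon)r}$. It dominates both $(\coth r-1)\Phi'$ and $u^{p-1}\Phi$.
\end{proof}

We also need a standard fact:
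\begin{itemize}
\item[$(*)$] If $z>0$ and $\lapH z\le Mz$ in a punctured ball, with $M>0$ constant, then $\liminf z>0$ at the center.
\end{itemize}
To see this, let $\phi_1$ and $\phi_2$ be positive radial solutions of $\lapH\phi=M\phi$, respectively regular and singular at the center. Compare $z$ with $\delta\phi_1-\varepsilon\phi_2$ for a small $\delta>0$, and let $\varepsilon\to0$.

\medskip

\textbf{Proof of Theorem~\ref{thm4}.}
Set $u(Q)=\liminf_{x\to Q}u(x)\in[0,\infty]$, so that $u$ is lower semicontinuous. Fix a geodesic ray from $Q$. For $a>0$, let $T_a$ be the totally geodesic hyperplane orthogonal to the ray at distance $a$ from $Q$. Let $\Sigma_a$ be the component of $\HH^N\setminus T_a$ not containing $Q$, and let $x^a$ be the reflection of $x$ in $T_a$. By convexity of $u\mapsto u^p$, the function $w_a(x)=u(x^a)-u(x)$ satisfies
\[
\mathcal Lw_a\le0\quad\text{in }\Sigma_a\setminus\{Q^a\},\qquad w_a=0\quad\text{on }T_a.
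\]

\textbf{Step 1.} Suppose that $w_a$ is negative somewhere in $\Sigma_a$. Since $w_a/\Phi\ge-u/\Phi\to0$ at infinity, $w_a/\Phi$ attains a minimum $-\eta<0$ at some $x_a\in\Sigma_a$. We claim that $r(x_a)\le R$. Otherwise $z=w_a+\eta\Phi\ge0$ satisfies $\mathcal Lz<0$ in a punctured ball about $x_a$, and so it is positive there. Its lower limit at $x_a$ is $0$, which contradicts $(*)$. Since $r>a$ on $\Sigma_a$, it follows that $w_a\ge0$ in $\Sigma_a$ for $a\ge R$.

\textbf{Step 2.} Let $\bar a=\inf\{a>0:w_{a'}\ge0\text{ in }\Sigma_{a'}\text{ for all }a'\ge a\}$, and suppose that $\bar a>0$. Then $w_{\bar a}\ge0$, and $w_{\bar a}$ is unbounded near $Q^{\bar a}$. By the strong maximum principle and $(*)$, $w_{\bar a}>0$ in $\Sigma_{\bar a}$, including at $Q^{\bar a}$. By Hopf's lemma, $\nabla w_{\bar a}\ne0$ on $T_{\bar a}$.

Choose $a_j\uparrow\bar a$ such that $w_{a_j}$ is somewhere negative. By Step~1, we may assume that $x_{a_j}\to\bar x$. Lower semicontinuity gives $w_{\bar a}(\bar x)\le0$, so $\bar x\in T_{\bar a}$. Passing to the limit in $\nabla(w_{a_j}/\Phi)(x_{a_j})=0$ gives $\nabla w_{\bar a}(\bar x)=0$, a contradiction. Thus $\bar a=0$. As the ray was arbitrary, $u$ is radial.

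Finally, $u$ is singular and not slow, so it is fast. The last assertion follows from Theorems~\ref{thm1}--\ref{thm3}, since $e^{-\nu r}=o(\psi)$.\qed

\section{Appendix}

Here we prove the local facts used above. Much of this material is known in subranges of the parameters; see \cite{BK,H,HJZ}, and \cite{KMPS} for Fowler asymptotics. Two elementary remarks will be used.
\begin{itemize}
\item[(R1)] If $q'=\pm(q-q_1)(q-q_2)+o(1+q^2)$ near $+\infty$ or near $-\infty$, then $q$ tends to $q_1$ or $q_2$. Indeed, every other level is eventually crossed in one direction only, so $\arctan q$ has a limit. Its derivative then has a limit, which must be zero.
\item[(R2)] If $z'=1+o(1)-(k+o(1))z$ near $+\infty$, with $k>0$, then $z\to1/k$.
\end{itemize}

\begin{lem}\label{infty}
A solution of \eqref{ode} that is positive for large $r$ is fast or slow. If it is fast, then $u'/u\to-\nu$. If it is slow, the limit of $u/\psi$ equals $(-\lambda)^{1/(p-1)}$ for $\lambda<0$, and $\bigl(\frac{N-1}{p-1}\bigr)^{1/(p-1)}$ for $\lambda=0$.
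\end{lem}

\begin{proof}
Since $\mathcal E$ decreases, $u$, $u'$ and $u''$ are bounded, and $u'\in L^2$ near infinity. Thus $u'\to0$, and every limit of translates of $u$ is a constant solution. Hence $u\to\ell$ with $\lambda\ell+\ell^p=0$. If $\ell>0$, we are done.

Let $\ell=0$. The function $q=-u'/u$ satisfies $q'=q^2-(N-1)\coth r\,q+\lambda+u^{p-1}$. By (R1) it tends to $\mu$ or $\nu$, and the limit is nonnegative because $u\to0$.

If the limit is positive, then $u$ solves a linear equation whose coefficients differ from those of $y''+(N-1)y'+\lambda y=0$ by exponentially small terms. Such an equation has a fundamental system asymptotic to $e^{-\nu r}$ and $e^{-\mu r}$, the latter replaced by $re^{-\mu r}$ if $\mu=\nu$ \cite[Chapter~X]{Ha}. As $u\to0$, it is fast or slow.

If the limit is zero, then $\lambda=0$, and $z=qu^{1-p}$ satisfies $z'=1-((N-1)\coth r-pq)z$. By (R2), $(u^{1-p})'=(p-1)z\to\frac{p-1}{N-1}$.
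\end{proof}

\begin{lem}\label{ground}
Under the hypotheses of Theorem~\ref{thm1}, equation \eqref{ode} has a positive regular fast solution.
\end{lem}

\begin{proof}
Under these hypotheses, \cite[Theorems~1.4, 1.5 and~2.1]{MS} give a positive solution $U$ on all of $\HH^N$ that is radial about a point, which we may take to be $Q$. It lies in the completion of $C_c^\infty(\HH^N)$ for the norm $\|f\|_\lambda^2=\int(|\nabla f|^2-\lambda f^2)$.

Since $(\lapH+\lambda)e^{-\lambda_0r}\le0$, we have $\int e^{-2\lambda_0r}|\nabla(e^{\lambda_0r}f)|^2\le\|f\|_\lambda^2$. Hence $(e^{\lambda_0r}U)'\in L^2(1,\infty)$, and $U=O(\sqrt r\,e^{-\lambda_0r})$. So $U$ is not slow.
\end{proof}

\begin{lem}\label{pole}
A solution of \eqref{ode} that is positive for small $r$ is regular or singular. If it is singular, the following hold as $r\to0^+$.
\begin{enumerate}
\item If $p\ne\pSob$, then \eqref{profiles} holds. If $p>\pSob$, then $|W-L|+|\dot W|=O(e^t)$.
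\item If $p=\pSob$, then $W$ and $\dot W$ are bounded, and $H\to H_0\le0$. If $H_0<0$, then $|W-v|+|\dot W-\dot v|=O(e^t)$ for a Fowler solution $v$. If $H_0=0$, then $\kappa<0$ and $\liminf W=0<\limsup W$.
\end{enumerate}
\end{lem}

\begin{proof}
\textbf{Step 1.} Let $\varphi$ be the regular radial solution of $\lapH\varphi+\lambda\varphi=0$ with $\varphi(0)=1$. For a small $r_0$, put $y=u/\varphi$ and $\tau=\int_r^{r_0}s^{1-N}\varphi^{-2}$. Since $(s^{N-1}\varphi^2y')'=-s^{N-1}\varphi u^p$, the function $y$ is positive and concave in $\tau\in(0,\infty)$. Hence $0\le\tau y_\tau\le y$. This gives $r|u'|\le Cu$ near $0$, and
\begin{equation}\label{mass}
y_\tau=-s^{N-1}\varphi^2y'=\ell+\int_0^rs^{N-1}\varphi u^p,\qquad\text{with }\ell\ge0.
\end{equation}
If $u$ is bounded, then $\ell=0$ and $u$ is regular. Otherwise $u$ is singular, as we now assume. By \eqref{mass}, $-y'\ge C^{-1}ry^p$, and so $u\le Cr^{-m}$.

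If $\ell>0$, then $u\sim\ell\tau$, and convergence of the integral in \eqref{mass} forces $p<\pS$. If $\ell=0$, then no bound
\begin{equation}\label{boot}
u=O(r^{-\beta}),\qquad0<\beta<\min\{m,N/p\},
\end{equation}
can hold. Indeed, \eqref{mass} would give $y'=O(r^{1-p\beta})$. As $p\beta-2<\beta$, finitely many repetitions would show that $u$ is bounded. For $p<\pS$, the bound $u=O(\tau)$ implies \eqref{boot}. So $\ell>0$ in that case, which proves \eqref{profiles} for $p<\pS$.

\textbf{Step 2.} Let $p\ge\pS$, so that $\ell=0$. By Step~1, $W$ and $\dot W$ are bounded. Thus \eqref{H} gives $\dot H=-(n-2)\dot W^2+O(e^{2t})$. If $n\ne2$, then $\dot W\in L^2$. As in Lemma~\ref{infty}, $\dot W\to0$, and $W$ tends to $0$ or $L$.

Suppose that $W\to0$, where $n=2$ is now allowed. The function $q=\dot W/W$ satisfies
\[
\dot q=-q^2-(n-2)cq+L^{p-1}-W^{p-1}-\kappa s^2.
\]
By (R1), it tends to $m$ or to $m+2-N$. The first limit implies \eqref{boot} and is excluded. The second is compatible with bounded $W$ only if $p=\pS$. In that case $L=0$, $q\to0$ and $s^2W^{1-p}\to0$. Hence $z=qW^{1-p}$ satisfies $\dot z=(N-2+o(1))z-1+o(1)$. By (R2) in the variable $-t$, $z\to\frac1{N-2}$. Since $\frac d{dt}W^{1-p}=(1-p)z$, we get $W^{1-p}\sim2|t|/(N-2)^2$. This completes the proof of \eqref{profiles}.

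If $p>\pSob$, then $\dot H\le Ce^{2t}$, so $H-F(L)\le Ce^{2t}$. Since $L$ is a nondegenerate minimum of $F$, the rest of (i) follows.

\textbf{Step 3.} Let $p=\pSob$. Then $H=H_0+O(e^{2t})$. Limits of translates of $W$ are nonnegative solutions of \eqref{fowler} with energy $H_0$, so $F(L)\le H_0\le0$. If $H_0=F(L)$, we conclude as above with $v\equiv L$.

If $F(L)<H_0<0$, take energy and angle coordinates $(H,\vartheta)$ near the corresponding periodic orbit of \eqref{fowler}. In these coordinates $\dot\vartheta=\Omega(H)+O(e^{2t})$, with $\Omega$ smooth. Thus $\vartheta=\Omega(H_0)t+\vartheta_0+O(e^{2t})$, which gives $v$.

If $H_0=0$, the limits of translates are $0$ or translates of $B$, so $\liminf W=0$. By Step~2, $\limsup W>0$. Hence $W$ has arbitrarily small local minima near $-\infty$, and at these points $E=H+\frac\kappa2s^2W^2<0$. Since $E\to0$ and $\dot E=\kappa s^2cW^2$, this forces $\kappa<0$.
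\end{proof}

\begin{lem}\label{local}
Let $v\equiv L$ if $p>\pSob$, and let $v$ be any Fowler solution if $p=\pSob$. Exactly one solution of \eqref{W} satisfies $|W-v|+|\dot W-\dot v|=O(e^t)$ as $t\to-\infty$, and for it this quantity is $O(e^{2t})$. If $p>\pSob$, then \eqref{expansion} holds.
\end{lem}

\begin{proof}
The vector $x=(W-v,\dot W-\dot v)$ satisfies $\dot x=\mathcal A(t)x+\mathcal R(t,x)$, where $\mathcal A$ is the matrix of the equation
\[
\ddot y+(n-2)\dot y+(pv^{p-1}-L^{p-1})y=0.
\]
For small $x$ we have $|\mathcal R(t,0)|\le Ce^{2t}$ and $|\partial_x\mathcal R|\le C(e^{2t}+|x|)$.

The evolution matrix of $\mathcal A$ obeys $\|S(t,\tau)\|\le C(1+t-\tau)$ for $\tau\le t$. For $v\equiv L$, this holds because the eigenvalues have nonpositive real parts. For nonconstant $v$, the solution $\dot v$ is periodic and the Wronskian is constant, so both Floquet multipliers equal $1$.

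Hence the solutions with $x=O(e^t)$ are exactly the solutions of that order of
\begin{equation}\label{fix}
x(t)=\int_{-\infty}^tS(t,\tau)\mathcal R(\tau,x(\tau))\,d\tau.
\end{equation}
For each $K>0$ and sufficiently negative $T$, the right side is a contraction of the ball $\sup_{t\le T}e^{-t}|x(t)|\le K$. Its values are $O(e^{2t})$. This proves the first assertion.

If $p>\pSob$, then $\mathcal R=(0,-4\kappa Le^{2t})+O(e^{4t})$ along the solution. The characteristic polynomial $X^2+(n-2)X+(p-1)L^{p-1}$ equals $4N-4-6m$ at $X=2$. Thus \eqref{fix} gives \eqref{expansion}.
\end{proof}

\end{document}
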